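\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dz}{\mathscr{D}_0}
\newcommand{\Do}{\mathscr{D}_1}
\newcommand{\Lk}{\mathscr{L}_k}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\ii}{\mathbf{i}}

\begin{document}

\title[A short proof of the $L^2$ estimate for the $k$-Cauchy-Fueter complex]{A short proof of the $L^2$ estimate for the $k$-Cauchy-Fueter complex over $k$-pseudoconvex domains in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-Cauchy-Fueter complex is an analogue of the Dolbeault complex in quaternionic analysis. W.~Wang solved its Neumann problem on bounded $k$-pseudoconvex domains in $\R^4$ by means of a weighted $L^2$ estimate. We give a short, self-contained proof of his results, with a better constant. The estimate follows from the divergence theorem and one pointwise inequality. That inequality is obtained by averaging an elementary inequality for $2\times2$ matrices over a sphere of complex structures on $\R^4$.
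\end{abstract}

\maketitle

\section{Introduction}

In quaternionic analysis, the role of the Cauchy-Riemann operator is taken by a family of operators, the $k$-Cauchy-Fueter operators. They are Euclidean forms of the massless field operators \cite{EPW}, and each of them begins a complex \cite{Wa10}. For a domain $\Omega\subset\R^4$ and $k\geq2$, this complex is
\[
0\to C^\infty(\Omega,\odot^k\C^2)\xrightarrow{\Dz}C^\infty(\Omega,V)\xrightarrow{\Do}C^\infty(\Omega,\odot^{k-2}\C^2\otimes\Lambda^2\C^2)\to0,
\]
where $\odot^p$ denotes the $p$-th symmetric power and $V:=\odot^{k-1}\C^2\otimes\C^2$. The basic problem is to solve
\begin{equation}\label{eq:CF}
\Dz u=f\qquad\text{for given $f$ with}\qquad\Do f=0 .
\end{equation}
It was solved on the whole space in \cite{Wa10,Wa17}. On smooth bounded domains, Chang, Markina and Wang \cite{CMW} solved it for $f$ orthogonal to a finite dimensional space. Wang \cite{Wa19} then introduced $k$-pseudoconvex domains and proved a weighted $L^2$ estimate on them, which removes this obstruction. For $k=2$, Li and Zhang \cite{LZ} have since shown that smooth solvability is equivalent to $H^3(\Omega,\R)=0$, a qualitative result. We know of no proof of the weighted estimate other than the one in \cite{Wa19}, and our purpose is to give a simpler one.

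We keep the conventions of \cite{Wa19}. Unprimed indices take the values $0,1$, and primed indices take the values $0',1'$. With $\partial_j=\partial/\partial x_j$, and with the lower index labelling the rows, let
\begin{equation}\label{eq:Z}
\begin{split}
(Z_A^{A'})&=\begin{pmatrix}-\partial_3-\ii\partial_4&-\partial_1-\ii\partial_2\\ \partial_1-\ii\partial_2&-\partial_3+\ii\partial_4\end{pmatrix},\\
(Z^A_{A'})&=\begin{pmatrix}\partial_3-\ii\partial_4&-\partial_1-\ii\partial_2\\ \partial_1-\ii\partial_2&\partial_3+\ii\partial_4\end{pmatrix}.
\end{split}
\end{equation}
The two operators are
\begin{align*}
(\Dz u)_{A_2'\ldots A_k'A}&=\sum_{A'}Z_A^{A'}u_{A'A_2'\ldots A_k'},\\
(\Do f)_{A_3'\ldots A_k'AB}&=\frac12\sum_{A'}\Big(Z_A^{A'}f_{A'A_3'\ldots A_k'B}-Z_B^{A'}f_{A'A_3'\ldots A_k'A}\Big).
\end{align*}
All three fibres carry the Hermitian product $\langle\cdot,\cdot\rangle$ inherited from $\otimes^k\C^2$. A real weight $\varphi$ defines $L^2_\varphi$ through $\langle f,g\rangle_\varphi=\int_\Omega\langle f,g\rangle e^{-\varphi}dx$. On these spaces $\Dz$ and $\Do$ are given their maximal domains, so they are closed and densely defined. The Neumann problem is to invert
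\[
\Box_\varphi=\Dz\Dz^*+\Do^*\Do
\]
on the set of $f\in\Dom(\Dz^*)\cap\Dom(\Do)$ with $\Dz^*f\in\Dom(\Dz)$ and $\Do f\in\Dom(\Do^*)$.

For a real $C^2$ function $\psi$ and $\xi\in V$, Wang's Levi form is
\begin{equation}\label{eq:Levi}
\Lk(\psi;\xi)=-k\sum_{A,B,A_1',\ldots,A_k'}Z_B^{A_1'}Z^A_{(A_1'}\psi\cdot\xi_{A_2'\ldots A_k')A}\,\overline{\xi_{A_2'\ldots A_k'B}},
\end{equation}
where round brackets denote symmetrisation. One calls $\psi$ \emph{$k$-plurisubharmonic} when this form is nonnegative. One calls $\Omega=\{r<0\}$ \emph{$k$-pseudoconvex} when, for some defining function $r$, we have $\Lk(r;\xi)\geq0$ at each boundary point for all $\xi$ with
\begin{equation}\label{eq:tangent}
\sum_AZ^A_{(A_1'}r\cdot\xi_{A_2'\ldots A_k')A}=0\qquad\text{for all }A_1',\ldots,A_k'.
\end{equation}
Put $\|d\varphi\|_\infty^2=\sum_j\|\partial_j\varphi\|^2_{L^\infty(\Omega)}$.

\begin{thm}\label{thm:estimate}
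Let $k\geq2$, and let $\Omega\subset\R^4$ be a smoothly bounded, bounded, $k$-pseudoconvex domain. Let $\varphi\in C^2(\Omega)$ be real, with $\Lk(\varphi;\xi)\geq c|\xi|^2$ on $\Omega$ for all $\xi\in V$, and assume that
\[
C_1:=\frac{c-\|d\varphi\|_\infty^2}{k+1}>0 .
\]
Then every $f\in\Dom(\Dz^*)\cap\Dom(\Do)$ satisfies
\begin{equation}\label{eq:estimate}
C_1\|f\|_\varphi^2\leq\|\Dz^*f\|_\varphi^2+\|\Do f\|_\varphi^2 .
\end{equation}
\end{thm}

\begin{thm}\label{thm:Neumann}
Under the same hypotheses, the following hold.
\begin{enumerate}
\item $\Box_\varphi$ has an inverse $N_\varphi$, which is bounded, self-adjoint and nonnegative, with $\|N_\varphi\|\leq1/C_1$.
\item If $f\in L^2_\varphi(\Omega,V)$ and $\Do f=0$, then $u=\Dz^*N_\varphi f$ solves \eqref{eq:CF} and is orthogonal to the $k$-Bergman space $\ker\Dz$. For every $f\in L^2_\varphi(\Omega,V)$,
\[
\|\Dz^*N_\varphi f\|_\varphi^2+\|\Do N_\varphi f\|_\varphi^2\leq\frac1{C_1}\|f\|_\varphi^2 .
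\]
\end{enumerate}
\end{thm}

Theorems 1.1 and 1.2 of \cite{Wa19} are these statements with $C_1$ replaced by $C_0=(c-4\|d\varphi\|_\infty^2)/(2k+14)$. If $C_0>0$, then $C_1>2C_0$, so both are contained in ours.

Like \cite{Wa19}, we follow the scheme of Morrey, Kohn and H\"ormander (see \cite{CS,Ho}). The observation that in dimension four the negative term produced by this scheme is controlled by $\Dz^*f$, $\Do f$ and $d\varphi$ is Wang's. He proves it component by component, distinguishing three cases and counting binomial multiplicities. We instead contract all primed indices with a unit vector $\pi\in\C^2$. This leaves one $2\times2$ matrix, the same for all $k$, and averaging over $\pi$ gives the bound (Lemma~\ref{lem:key}). The rest of the argument needs no spinor indices. In particular, the density lemma, obtained in \cite{Wa19} from a general theorem of H\"ormander after rank computations for two symbol matrices, is proved directly from the invertibility of the symbol of a Dirac operator.

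The individual tools are classical. Contraction with $\pi$ comes from twistor theory \cite{EPW,Wa10}, and the use of twisted Dirac operators for these equations goes back at least to \cite{Hi}. Averages of Hessians over $\mathrm{SU}(2)$ occur in quaternionic pluripotential theory \cite[\S2]{AS}. Proposition~\ref{prop:identity} is a Reilly type identity for vector fields (cf.\ \cite{Re}), with Morrey's treatment of the boundary term. Tangential mollification is the method of Friedrichs \cite{Fr} and of Lax and Phillips \cite[\S1]{LP}.

Section 2 contains the linear algebra. Section 3 treats the boundary condition and the integration by parts. Section 4 proves the estimate, the density lemma and Theorem~\ref{thm:Neumann}, in that order.

\section{Preliminary}

\subsection{Symmetrisation and averaging}
Let $W=\C^2\otimes\odot^{k-1}\C^2$ be the space of tensors $G_{A_1'\ldots A_k'}$ that are symmetric in the last $k-1$ indices. Symmetrisation in all indices is the orthogonal projection $\Pi:W\to\odot^k\C^2$. Write $G'$ for $G$ with its first two indices exchanged. For $F\in\otimes^p\C^2$ and $\pi=(\pi^{0'},\pi^{1'})\in\C^2$, put
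\[
F(\pi)=\sum F_{A_1'\ldots A_p'}\pi^{A_1'}\cdots\pi^{A_p'} .
\]
Let $\mu$ be the rotation invariant probability measure on the unit sphere $S^3\subset\C^2$.

\begin{lem}\label{lem:sym}
For $G\in W$ and $F,H\in\odot^p\C^2$,
\begin{gather}
|G|^2=|\Pi G|^2+\frac{k-1}{2k}|G-G'|^2,\label{eq:split}\\
\int_{S^3}F(\pi)\overline{H(\pi)}\,d\mu=\frac{\langle F,H\rangle}{p+1}.\label{eq:average}
\end{gather}
\end{lem}

\begin{proof}
Sorting permutations according to whether they fix the first index, we get
\[
k|\Pi G|^2=k\langle\Pi G,G\rangle=|G|^2+(k-1)\langle G',G\rangle .
\]
Since $\langle G',G\rangle=|G|^2-\frac12|G-G'|^2$, this is \eqref{eq:split}.

Let $F_l$ be the component of $F$ with $l$ indices equal to $1'$. Then
\[
F(\pi)=\sum_l\binom plF_l\,(\pi^{0'})^{p-l}(\pi^{1'})^l,\qquad\langle F,H\rangle=\sum_l\binom plF_l\overline{H_l}.
\]
These monomials are orthogonal in $L^2(\mu)$. As $|\pi^{1'}|^2$ is uniformly distributed on $[0,1]$, their squared norms are $\int_0^1(1-t)^{p-l}t^l\,dt=\big[(p+1)\binom pl\big]^{-1}$. This gives \eqref{eq:average}.
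\end{proof}

\subsection{The Dirac operator and the formal adjoint operator}
Define an operator $D=\sum_j\gamma_j\partial_j$, with constant coefficients $\gamma_j:V\to W$, by
\[
(Df)_{A_1'\ldots A_k'}=\sum_AZ^A_{A_1'}f_{A_2'\ldots A_k'A}.
\]
For $\nu\in\R^4$ put $\gamma(\nu)=\sum_j\nu_j\gamma_j$, $\sigma_j=\Pi\gamma_j$ and $\sigma(\nu)=\Pi\gamma(\nu)$. When $\partial_j$ is replaced by $\nu_j$, the second matrix in \eqref{eq:Z} becomes $|\nu|$ times a unitary matrix. Hence
\begin{equation}\label{eq:unitary}
|\sigma(\nu)\xi|\leq|\gamma(\nu)\xi|=|\nu||\xi|,
\end{equation}
and $\gamma(\nu)$ is invertible for $\nu\neq0$.

We read off from \eqref{eq:Z} that
\begin{equation}\label{eq:conj}
Z_A^{A'}=-\overline{Z^A_{A'}} .
\end{equation}
Thus $\Dz=-\sum_j\sigma_j^*\partial_j$, and the formal adjoint of $\Dz$ for the weight $\varphi$ is
\begin{equation}\label{eq:theta}
\vartheta f:=\Pi Df-\sigma(d\varphi)f=\sum_j\delta_j(\sigma_jf),\qquad\delta_j:=\partial_j-(\partial_j\varphi).
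\end{equation}
We also read off $Z_0^{0'}=-Z^1_{1'}$, $Z_0^{1'}=Z^1_{0'}$, $Z_1^{0'}=Z^0_{1'}$ and $Z_1^{1'}=-Z^0_{0'}$, whence
\begin{equation}\label{eq:D1}
2(\Do f)_{A_3'\ldots A_k'01}=(Df)_{0'1'A_3'\ldots A_k'}-(Df)_{1'0'A_3'\ldots A_k'} .
\end{equation}
So $|Df-(Df)'|^2=4|\Do f|^2$, and \eqref{eq:split} becomes
\begin{equation}\label{eq:Dnorm}
|Df|^2=|\Pi Df|^2+\frac{2(k-1)}k|\Do f|^2 .
\end{equation}
Finally, $\Do\Dz=0$ on distributions, because $\sum_{A',B'}Z_A^{A'}Z_B^{B'}u_{A'B'\ldots}$ is symmetric in $A,B$.

\section{The boundary condition and the Levi form}

From now on $\Omega$ and $\varphi$ are as in Theorem~\ref{thm:estimate}. Since $d\varphi$ is bounded and $\partial\Omega$ is smooth, $\varphi$ extends continuously to $\overline\Omega$. In particular, the weighted and unweighted $L^2$ norms are equivalent.

\subsection{The Neumann boundary condition}
We need this condition only in weak form. A tilde denotes extension by zero outside $\Omega$.

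\begin{prop}\label{prop:weak}
If $f\in\Dom(\Dz^*)\cap\Dom(\Do)$, then $\Dz^*f=\vartheta f$, and
\begin{equation}\label{eq:weak}
Df\in L^2(\Omega),\qquad\Pi D\widetilde f\in L^2(\R^4).
\end{equation}
\end{prop}

\begin{proof}
For $u\in C_0^\infty(\R^4,\odot^k\C^2)$, the function $e^\varphi u$ on $\Omega$ lies in $\Dom(\Dz)$. The equality $\langle\Dz(e^\varphi u),f\rangle_\varphi=\langle e^\varphi u,\Dz^*f\rangle_\varphi$ reads
\[
\int_\Omega\langle\Dz u,f\rangle\,dx=\int_\Omega\langle u,\Dz^*f+\sigma(d\varphi)f\rangle\,dx .
\]
That is, $\Pi D\widetilde f$ is the extension by zero of $\Dz^*f+\sigma(d\varphi)f$. It remains to see that $Df\in L^2(\Omega)$. By \eqref{eq:split} and \eqref{eq:D1}, $Df$ is a fixed linear function of $\Pi Df$ and $\Do f$, and both are in $L^2(\Omega)$.
\end{proof}

\subsection{$k$-plurisubharmonicity and $k$-pseudoconvexity}
We write $\psi_j$ and $\psi_{ij}$ for the partial derivatives of a real function $\psi$. By \eqref{eq:conj}, and because $\Pi$ is an orthogonal projection, the definition \eqref{eq:Levi} says that
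\begin{equation}\label{eq:Hessian}
\Lk(\psi;\xi)=k\sum_{i,j}\psi_{ij}\langle\sigma_j\xi,\sigma_i\xi\rangle .
\end{equation}
Condition \eqref{eq:tangent} says that $\sigma(dr)\xi=0$.

To a $V$-valued function $f$ we attach the $\odot^k\C^2$-valued vector field $X=(X_1,\ldots,X_4)$ and the real function $R(f)$ given by
\[
X_j=\sigma_jf,\qquad R(f)=\sum_{i,j}\langle\partial_iX_j,\partial_jX_i\rangle .
\]
Then $\vartheta f$ is the weighted divergence of $X$, and $\sigma(dr)f=0$ means that $X$ is tangent to the boundary.

\begin{prop}\label{prop:identity}
If $f\in C^\infty(\overline\Omega,V)$ and $\sigma(dr)f=0$ on $\partial\Omega$, then
\[
\lim_{\varepsilon\downarrow0}\int_{\{r<-\varepsilon\}}\Big(k|\vartheta f|^2-kR(f)-\Lk(\varphi;f)\Big)e^{-\varphi}dx=\int_{\partial\Omega}\Lk(r;f)\,e^{-\varphi}\frac{dS}{|dr|}.
\]
\end{prop}

\begin{proof}
Put $Y_j=\langle\vartheta f,X_j\rangle-\sum_i\langle\partial_iX_j,X_i\rangle$. The product rule and $[\partial_j,\delta_i]=-\varphi_{ij}$ give
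\[
e^{\varphi}\sum_j\partial_j(e^{-\varphi}Y_j)=|\vartheta f|^2-R(f)-\sum_{i,j}\varphi_{ij}\langle X_i,X_j\rangle .
\]
With $w=\sum_jr_jX_j=\sigma(dr)f$, we also have
\[
\sum_jr_jY_j=\langle\vartheta f,w\rangle-\sum_i\langle\partial_iw,X_i\rangle+\sum_{i,j}r_{ij}\langle X_j,X_i\rangle .
\]
The first term on the right tends to zero uniformly at $\partial\Omega$, because $\vartheta f$ is bounded and $w=0$ on $\partial\Omega$. The other two terms are continuous up to $\partial\Omega$. At a boundary point, $\partial_iw=r_i\lambda$ for some vector $\lambda$, so $\sum_i\langle\partial_iw,X_i\rangle=\langle\lambda,w\rangle=0$. Now apply the divergence theorem on $\{r<-\varepsilon\}$, let $\varepsilon\to0$, and use \eqref{eq:Hessian}.
\end{proof}

\section{The $L^2$ estimate and the proofs of the theorems}

\subsection{The $L^2$ estimate}
The only term without a sign is $R(f)$, and it can be bounded pointwise.

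\begin{lem}\label{lem:key}
For every $V$-valued $C^1$ function $f$,
\[
-kR(f)\leq\frac12|\Pi Df|^2+\frac{k^2-1}k|\Do f|^2 .
\]
\end{lem}

\begin{proof}
Fix $\pi\in S^3$. Regard $f$ as a pair $f_0,f_1$ of $\odot^{k-1}\C^2$-valued functions, and put
\[
a_A=f_A(\pi),\qquad L^A_\pi=\sum_{A'}\pi^{A'}Z^A_{A'}=:\sum_j\ell^A_j\partial_j,\qquad m_{AB}=\overline{L^A_\pi}\,a_B .
\]
The $\ell^A_j$ are constants, and $X_j(\pi)=\sum_A\ell_j^Aa_A$. Therefore
\begin{equation}\label{eq:matrix}
\sum_{i,j}\partial_iX_j(\pi)\,\overline{\partial_jX_i(\pi)}=\sum_{A,B}m_{BA}\overline{m_{AB}}\geq2\operatorname{Re}(m_{01}\overline{m_{10}})\geq-\frac12|m_{01}-m_{10}|^2 .
\end{equation}

Let $\hat\pi=(-\overline{\pi^{1'}},\overline{\pi^{0'}})$. By \eqref{eq:Z}, $\overline{L^0_\pi}=L^1_{\hat\pi}$ and $\overline{L^1_\pi}=-L^0_{\hat\pi}$. Write $G=Df$, and let $G_{0'},G_{1'}\in\odot^{k-1}\C^2$ be obtained by fixing its first index. Then
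\[
m_{01}-m_{10}=\sum_AL^A_{\hat\pi}a_A=\sum_{A'}\hat\pi^{A'}G_{A'}(\pi),\qquad(\Pi G)(\pi)=\sum_{A'}\pi^{A'}G_{A'}(\pi).
\]
Since $\pi,\hat\pi$ is an orthonormal basis of $\C^2$,
\[
|m_{01}-m_{10}|^2=|G_{0'}(\pi)|^2+|G_{1'}(\pi)|^2-|(\Pi G)(\pi)|^2 .
\]
Integrating \eqref{eq:matrix} over $\pi$ by \eqref{eq:average}, with $p=k$ and $p=k-1$, we obtain
\[
\frac{R(f)}{k+1}\geq-\frac12\left(\frac{|G|^2}k-\frac{|\Pi G|^2}{k+1}\right).
\]
Substituting \eqref{eq:Dnorm} for $|G|^2$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
Suppose first that $f\in C^\infty(\overline\Omega,V)$ and $\sigma(dr)f=0$ on $\partial\Omega$. By \eqref{eq:theta} and \eqref{eq:unitary},
\[
\tfrac12|\Pi Df|^2\leq|\vartheta f|^2+\|d\varphi\|_\infty^2|f|^2 .
\]
Together with Lemma~\ref{lem:key} and the hypothesis on $\varphi$, this gives
\[
k|\vartheta f|^2-kR(f)-\Lk(\varphi;f)\leq(k+1)\Big(|\vartheta f|^2+|\Do f|^2-C_1|f|^2\Big).
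\]
The right side is bounded on $\Omega$, and the boundary integral in Proposition~\ref{prop:identity} is nonnegative by $k$-pseudoconvexity. Hence
\[
C_1\|f\|_\varphi^2\leq\|\vartheta f\|_\varphi^2+\|\Do f\|_\varphi^2 .
\]
By \eqref{eq:theta} and \eqref{eq:D1}, both sides are continuous for the norm $\|f\|_{L^2}+\|Df\|_{L^2}$. Proposition~\ref{prop:weak} and Lemma~\ref{lem:density} below therefore yield \eqref{eq:estimate} for all $f\in\Dom(\Dz^*)\cap\Dom(\Do)$.
\end{proof}

\begin{rem}
The following interpretation is not needed for the proof. The fields $L^0_\pi,L^1_\pi$ are $2\partial/\partial z_0,\,2\partial/\partial z_1$ for a complex structure on $\R^4$ depending on $\pi$, and $m_{01}-m_{10}$ is twice the coefficient of $\overline\partial(a_0d\overline z_0+a_1d\overline z_1)$. By \eqref{eq:average} and \eqref{eq:Hessian},
\[
\Lk(\psi;\xi)=k(k+1)\int_{S^3}\sum_{A,B}L^A_\pi\overline{L^B_\pi}\psi\cdot\xi_A(\pi)\overline{\xi_B(\pi)}\,d\mu .
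\]
So Wang's form is an average of ordinary Levi forms, and the argument above is an average of the basic identity for $\overline\partial$ on $\C^2$.
\end{rem}

\subsection{The density lemma}

\begin{lem}\label{lem:density}
Let $f\in L^2(\Omega,V)$ satisfy \eqref{eq:weak}. Then there are $f_n\in C^\infty(\overline\Omega,V)$, with $\sigma(dr)f_n=0$ on $\partial\Omega$, such that $f_n\to f$ and $Df_n\to Df$ in $L^2(\Omega)$.
\end{lem}

\begin{proof}
Condition \eqref{eq:weak} survives multiplication by smooth cutoff functions, so we may use a partition of unity. For a piece with compact support in $\Omega$, ordinary mollification suffices. We may thus assume that $\widetilde f$ has compact support in a smooth chart $y=(y',y_4)$, in which $\Omega$ is given by $y_4<0$.

Since $\gamma(dy_4)$ is invertible, we can take $g=\gamma(dy_4)\widetilde f$ as the new unknown. The boundary condition becomes $\Pi g=0$ on $\{y_4=0\}$, and
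\[
D\widetilde f=\sum_j\gamma(dy_j)\partial_{y_j}\widetilde f=\partial_{y_4}g+Tg,\qquad T=\sum_{j\leq3}b_j\partial_{y_j}+b_0 .
\]
The matrices $b_j$ are smooth. After cutting them off away from the support of $g$, we may assume that they are in $C_0^\infty(\R^4)$.

Let $J_\varepsilon$ be convolution in $y'\in\R^3$ with a standard mollifier $\rho_\varepsilon$, and let $g_\varepsilon=J_\varepsilon g$. Then $g_\varepsilon$ vanishes for $y_4>0$. Its $y'$-derivatives, and hence $Tg_\varepsilon$, are in $L^2(\R^4)$. As distributions on $\R^4$,
\begin{equation}\label{eq:mollify}
\partial_{y_4}g_\varepsilon+Tg_\varepsilon=J_\varepsilon D\widetilde f+[T,J_\varepsilon]g .
\end{equation}
The last term tends to $0$ in $L^2(\R^4)$. This is Friedrichs' lemma, whose proof we recall. On each slice $y_4=\text{const}$, the operator $[b_j\partial_{y_j},J_\varepsilon]$ has the kernel
\[
\big(b_j(y')-b_j(z')\big)(\partial_j\rho_\varepsilon)(y'-z')+(\partial_jb_j)(z')\rho_\varepsilon(y'-z'),
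\]
which is $O(\varepsilon^{-3})$ and is supported in $|y'-z'|\leq\varepsilon$. So the operators $[T,J_\varepsilon]$ are uniformly bounded on $L^2$. They tend to $0$ on the dense subspace $C_0^\infty$, and hence on all of $L^2$.

Restrict \eqref{eq:mollify} to $H=\{y_4<0\}$ and use $Df\in L^2(\Omega)$. We find that $g_\varepsilon$ lies in the Sobolev space $W^{1,2}(H)$, and that $g_\varepsilon\to g$ and $(\partial_{y_4}+T)g_\varepsilon\to Df$ in $L^2(H)$. Next, apply $\Pi$ to \eqref{eq:mollify} and use $\Pi D\widetilde f\in L^2(\R^4)$. We find that $\Pi g_\varepsilon\in W^{1,2}(\R^4)$.

Translate $\Pi g_\varepsilon$ slightly in the negative $y_4$ direction and $(1-\Pi)g_\varepsilon$ slightly in the positive one, and mollify both in all variables. This approximates $g_\varepsilon$ in $W^{1,2}(H)$ by smooth functions $h$, supported in the chart, with $\Pi h=0$ on $\{y_4=0\}$. A diagonal sequence of the functions $\gamma(dy_4)^{-1}h$ has the required properties.
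\end{proof}

\subsection{Proof of Theorem~\ref{thm:Neumann}}
This is the usual Hilbert space argument (cf.\ \cite[Chapter~4]{CS}). Put
\[
Q(h,g)=\langle\Dz^*h,\Dz^*g\rangle_\varphi+\langle\Do h,\Do g\rangle_\varphi,\qquad\mathcal H=\Dom(\Dz^*)\cap\Dom(\Do).
\]
Both operators are closed, so \eqref{eq:estimate} makes $(\mathcal H,Q)$ a Hilbert space. By the Riesz theorem, each $f\in L^2_\varphi(\Omega,V)$ determines a unique $h=N_\varphi f\in\mathcal H$ with
\begin{equation}\label{eq:Riesz}
Q(h,g)=\langle f,g\rangle_\varphi\qquad\text{for all }g\in\mathcal H .
\end{equation}
Taking $g=h$ gives $C_1\|h\|_\varphi^2\leq Q(h,h)\leq\|f\|_\varphi\|h\|_\varphi$, and both stated bounds follow. The identity $\langle f,N_\varphi g\rangle_\varphi=Q(N_\varphi f,N_\varphi g)$ shows that $N_\varphi$ is self-adjoint and nonnegative.

Let $P$ be the orthogonal projection onto $\ker\Do$. As $\Do\Dz=0$, the range of $1-P$ lies in $\ker\Dz^*$. If $g\in\Dom(\Dz^*)$, then $Pg\in\mathcal H$. If $g\in\Dom(\Do)$, then $(1-P)g\in\mathcal H$. Testing \eqref{eq:Riesz} with these elements gives, respectively,
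\[
\langle\Dz^*h,\Dz^*g\rangle_\varphi=\langle Pf,g\rangle_\varphi,\qquad\langle\Do h,\Do g\rangle_\varphi=\langle(1-P)f,g\rangle_\varphi .
\]
Since $\Dz^{**}=\Dz$, these say that $h\in\Dom(\Box_\varphi)$, with
\[
\Dz\Dz^*h=Pf,\qquad\Do^*\Do h=(1-P)f .
\]
Hence $\Box_\varphi N_\varphi f=f$. Conversely, any $h\in\Dom(\Box_\varphi)$ satisfies \eqref{eq:Riesz} with $f=\Box_\varphi h$, so $N_\varphi\Box_\varphi h=h$. Finally, if $\Do f=0$, then $\Dz\Dz^*N_\varphi f=Pf=f$, and the range of $\Dz^*$ is orthogonal to $\ker\Dz$. \qed

\end{document}
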